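\documentclass[12pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{hyperref}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{ntt}[thm]{}
\newtheorem{rem}[thm]{Remark}

\newcommand{\pl}{\mathbb{P}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\Fp}{\overline{\mathbb{F}}_p}
\newcommand{\Gr}{\mathbb{G}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}

\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\SB}{SB}
\DeclareMathOperator{\Gal}{Gal}

\title{A short proof of the splitting criterion for the motive of a generalized Severi-Brauer variety}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
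Suppose that the classes of two central simple $F$-algebras $A$ and $B$ of
degree $n$ generate the same subgroup of $\Br(F)$. For prime $n$,
Zainoulline proved that the integral Chow motive of $\SB(A)$ splits off the
motive of $\SB_d(B)$ exactly when $[A]=\pm d[B]$. We give a short proof, in
which the two correspondences are written down over $F$ and composed by means
of the binomial formula. It needs neither Young tableaux nor Rost nilpotence,
and it applies to algebras of any degree.
\end{abstract}

\section{Introduction}

Let $B$ be a central simple algebra of degree $n$ over a field $F$, and let
$\SB_d(B)$ be the generalized Severi-Brauer variety of its right ideals of
reduced dimension $d$. Calm\`es, Petrov, Semenov and Zainoulline \cite{CPSZ}
reduced the Chow motives of many varieties of flags of ideals in $B$ to the
motives of the varieties $\SB_d(B)$. This leads one to ask when the motive of
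$\SB_d(B)$ contains, in its turn, the motive of an ordinary Severi-Brauer
variety.

For a division algebra of degree $5$ the motive of $\SB_2(B)$ was decomposed in
\cite[Theorem~2.5]{CPSZ}. Zainoulline \cite[Theorem~1.1]{Za06} then found a
criterion valid in every prime degree. The purpose of this note is to give a
simpler proof of his theorem. Since the argument does not need the degree to be
prime, we state the result without that assumption. Motives are taken with
integral coefficients.

\begin{thm}\label{main}
Let $0<d<n$. Suppose that $A$ and $B$ are central simple $F$-algebras of degree
$n$ with $\langle[A]\rangle=\langle[B]\rangle$ in $\Br(F)$. Then $\M(\SB(A))$
is a direct summand of $\M(\SB_d(B))$ if and only if
$$
[A]=\pm d\,[B].
$$
\end{thm}

\begin{rem}
The case $d=1$ goes back to Karpenko \cite[Criterion~7.1]{Ka00}, and the case
where $d=2$ and $n$ is odd is \cite[Theorem~7.1]{Za06}. The statement for all
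coprime $d$ and $n$ was predicted in \cite[Remark~1.3]{Za06}. For the remaining
pairs $(d,n)$ see Section~\ref{anydeg}.
\end{rem}

\begin{rem}
With coefficients in $\zz/p\zz$, Zhykhovich \cite[Theorem~3.4]{Zh12} has counted
the Severi-Brauer summands in the motives of a large class of varieties, and
Semenov and Zhykhovich \cite[\S3]{SZ15} have shown how to lift decompositions
from $\zz/p\zz$ to $\zz$. Both results rest on Rost nilpotence. They do not by
themselves identify the integral summand: for $n=p$ the motive of $\SB(A)$
modulo $p$ is the same for all generators $[A]$ of $\langle[B]\rangle$
(see \cite[\S7]{Ka00}). We know of no earlier proof of the criterion in all
prime degrees other than that of \cite{Za06}.
\end{rem}

The proof in \cite{Za06} works over the separable closure. It describes the
rational cycles on $\SB(A)\times\SB_d(B)$ modulo $n$ by Schur functions,
composes two of them using binomial determinants and the Robinson-Schensted
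correspondence, corrects both by multiples of $n$, and returns to $F$ by Rost
nilpotence.

We use none of these steps. Put $X=\SB(A)$ and $Y=\SB_d(B)$. The difference of
the two hyperplane classes is a divisor class $\eta$ on $X\times X$, and the
diagonal is a polynomial $P(\eta)$ with coefficients in $\CH(X)$. The condition
$[A]=\pm d[B]$ says precisely that there is a similar divisor class $\xi$ on
$X\times Y$. If $\M(X)$ is a summand of $\M(Y)$, the inclusion carries $\eta$
to such a class. Conversely, given $\xi$, we write down a correspondence
$\beta$ with $\beta\circ\xi^k=\eta^k$ for $0\le k<n$, so that
$\beta\circ P(\xi)$ is the diagonal. For this we need a cycle of dimension
$n-1$ and degree $1$ on the Grassmannian, whose existence follows by factoring
the polynomial $1-t^n$.

Section~\ref{prelim} collects the standard facts that we use.
Section~\ref{gsb} proves the theorem for coprime $d$ and $n$, and hence for
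prime $n$, given the cycle of degree $1$. That cycle is supplied in
Section~\ref{degone}. The last section removes the coprimality assumption.

\section{Preliminaries}\label{prelim}

Here we fix notation and recall what is needed about correspondences
\cite{Ma68}, Chow rings \cite{Fu98} and Severi-Brauer varieties \cite{GS06}.
Varieties are smooth, projective and geometrically integral. The subscript $s$
denotes extension of scalars to a separable closure $F_s$ of $F$. A class in
$\CH(V_s)$ is \emph{rational} if it comes from $\CH(V)$.

\begin{ntt}[Correspondences]\label{corr}
Classes $\alpha\in\CH(U\times V)$ and $\beta\in\CH(V\times W)$ are composed by
the rule
$$
\beta\circ\alpha=(\pr_{13})_*(\pr_{12}^*\alpha\cdot\pr_{23}^*\beta).
$$
We write $\alpha^t$ for the transpose of $\alpha$. Powers always refer to the
intersection product. The morphisms $\M(V)\to\M(W)$ are the elements of
$\CH^{\dim V}(V\times W)$. Thus $\M(V)$ is a direct summand of $\M(W)$ if and
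only if $\beta\circ\alpha$ is the diagonal class $\Delta_V$ for some
$$
\alpha\in\CH^{\dim V}(V\times W),\qquad \beta\in\CH^{\dim W}(W\times V).
$$
A morphism $\alpha$ induces maps $\alpha_*\colon\CH^i(V_s)\to\CH^i(W_s)$. They
are compatible with composition, and
$\alpha_s\circ(x\times x')=x\times\alpha_*(x')$.
\end{ntt}

\begin{ntt}[Grassmannians]\label{grass}
Let $\Gr_d(n)$ be the Grassmannian of $d$-planes in an $n$-dimensional space
over some field, $0<d<n$. Its dimension is $N=d(n-d)\ge n-1$. Let $\tau$ and
$\kappa$ be the tautological subbundle and quotient bundle. We use two facts
(see \cite[Example~14.6.6 and \S14.7]{Fu98}).
\begin{itemize}
\item[(a)] For $0\le i\le N$ the group $\CH^i(\Gr_d(n))$ is free of finite
nonzero rank, and $(x,y)\mapsto\deg(xy)$ is a perfect pairing of it with
$\CH^{N-i}(\Gr_d(n))$. The group $\CH^1$ is generated by the Pl\"ucker class
$\omega=-c_1(\tau)$.
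\item[(b)] The ring $\CH(\Gr_d(n))$ is presented by the generators
$c_1(\tau),\dots,c_d(\tau)$, $c_1(\kappa),\dots,c_{n-d}(\kappa)$ and the
homogeneous components of the relation $c(\tau)c(\kappa)=1$.
\end{itemize}
On $\pl^{n-1}=\Gr_1(n)$ we write $H$ instead of $\omega$.
\end{ntt}

\begin{ntt}[Rational divisors]\label{divisors}
For every variety $V$ there is an exact sequence, compatible with pull-backs,
$$
0\longrightarrow\CH^1(V)\longrightarrow\CH^1(V_s)^{\Gal(F_s/F)}
\stackrel{\partial}{\longrightarrow}\Br(F),
$$
where $\partial$ is the obstruction to descending a line bundle
(see \cite[\S5.4]{GS06}). In particular, an equality of divisor classes may be
checked over $F_s$.

For $V=\SB_d(B)$ one has $\partial(\omega)=d[B]$, with a suitable choice of the
sign of $\partial$ (cf.\ \cite{MT95}). Indeed, $V$ is the twist of $\Gr_d(n)$ by
the $\mathrm{PGL}_n$-cocycle defining $B$. Lifts of its values to
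$\mathrm{GL}_n$ act on $\tau$ and satisfy the cocycle condition up to a scalar
$2$-cocycle representing $[B]$, and a scalar acts on $\det\tau$ through its
$d$-th power. Hence, on the product $\SB(A)\times\SB_d(B)$ and for $a,b\in\zz$,
\begin{equation}\label{ratdiv}
a\,(H\times1)+b\,(1\times\omega)\ \text{ is rational}
\iff a[A]+bd[B]=0.
\end{equation}
\end{ntt}

\begin{ntt}[The diagonal]\label{diagonal}
Let $X=\SB(A)$ and $r=\dim X=n-1$. By (\ref{ratdiv}) with $B=A$ and $d=1$,
there is a class $\eta\in\CH^1(X\times X)$ with
$$
\eta_s=1\times H-H\times1.
$$
The corresponding line bundle $\LL$ identifies $\pr_1\colon X\times X\to X$
with the projective bundle of rank one quotients of $(\pr_1)_*\LL$, in such a
way that $\LL=\OO(1)$. This can be checked over $F_s$, where it is clear
because $\LL_s=\OO(-1)\boxtimes\OO(1)$. By the projective bundle theorem
\cite[Theorem~3.3]{Fu98}, the powers $1,\eta,\dots,\eta^r$ form a basis of
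$\CH(X\times X)$ over $\CH(X)$. So we may write
\begin{equation}\label{diag}
\Delta_X=\sum_{k=0}^r\pr_1^*(a_k)\cdot\eta^k,\qquad a_k\in\CH^{r-k}(X).
\end{equation}
\end{ntt}

\section{Generalized Severi-Brauer varieties}\label{gsb}

We now prove Theorem~\ref{main} for coprime $d$ and $n$. Coprimality enters
only through Lemma~\ref{prim}, which is proved in the next section. Put
$X=\SB(A)$ and $Y=\SB_d(B)$, of dimensions $r$ and $N$, and let
$\pi\colon X\times Y\to X$ be the projection.

\paragraph{Proof ($\Rightarrow$)}
Let $\alpha\colon\M(X)\to\M(Y)$ have a left inverse. Then each map
$\alpha_*\colon\CH^i(X_s)\to\CH^i(Y_s)$ has a left inverse. For $i=0,1$ both
groups are infinite cyclic, so $\alpha_*(1)=\pm1$ and $\alpha_*(H)=\pm\omega$.
The class
$$
(\alpha\circ\eta)_s=1\times\alpha_*(H)-H\times\alpha_*(1)
$$
is rational, and (\ref{ratdiv}) gives $[A]=\pm d[B]$. \qed

\paragraph{Proof ($\Leftarrow$)}
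Let $[A]=\eps d[B]$ with $\eps=\pm1$. By (\ref{ratdiv}) there is a class
$\xi\in\CH^1(X\times Y)$ with
$$
\xi_s=\eps\,(1\times\omega)-H\times1.
$$
We first construct $g\in\CH^N(X\times Y)$ such that
\begin{equation}\label{push}
\pi_*(g)=1\qquad\text{and}\qquad\pi_*(g\,\xi^j)=0\quad\text{for }1\le j\le r.
\end{equation}

The field $F(X)$ splits $A$. It also splits $B$, because $[B]$ is a multiple of
$[A]$. So the generic fiber of $\pi$ is the Grassmannian $\Gr_d(n)$ over
$F(X)$, and $\xi$ restricts to $\eps\omega$ on it. By Lemma~\ref{prim} this
fiber carries a cycle $y$ of codimension $N-r$ with $\deg(y\,\omega^r)=1$.
Taking closures of the components, extend $\eps^ry$ to a class
$z\in\CH^{N-r}(X\times Y)$, and put
$$
u_i=\pi_*(z\,\xi^{r+i})\in\CH^i(X),\qquad -r\le i\le r.
$$
For $i<0$ we have $u_i=0$, the codimension being negative. Restriction to the
generic point of $X$ shows that $u_0=1$. Hence $u_0+u_1+\dots+u_r$ is invertible
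in the ring $\CH(X)$. Write its inverse as $v_0+v_1+\dots+v_r$ with
$v_i\in\CH^i(X)$, and set
$$
g=z\cdot\sum_{i=0}^r\pi^*(v_i)\,\xi^{r-i}.
$$
By the projection formula, $\pi_*(g\,\xi^j)=\sum_iv_iu_{j-i}$ for $0\le j\le r$.
This is the component of codimension $j$ in the product
$(\sum v_i)(\sum u_i)=1$, which proves (\ref{push}).

Next, on $X\times Y\times X$ we have the equality of divisor classes
$$
\pr_{12}^*\,\xi=\pr_{13}^*\,\eta+\pr_{23}^*\,\xi^t.
$$
Indeed, over $F_s$ it reads $\eps\omega-H_1=(H_3-H_1)+(\eps\omega-H_3)$, where
$H_i$ is the hyperplane class of the $i$-th factor. Raise it to the power
$k$, where $0\le k\le r$, multiply by $\pr_{23}^*\,g^t$ and push forward along
$\pr_{13}$. The projection formula, flat base change and (\ref{push}) give
\begin{equation}\label{powers}
g^t\circ\xi^k=\sum_{j=0}^k\binom kj\,\eta^{k-j}\cdot
\bigl(1\times\pi_*(g\,\xi^j)\bigr)=\eta^k.
\end{equation}

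Finally, take the coefficients $a_k$ from (\ref{diag}) and define
$$
\alpha=\sum_{k=0}^r\pi^*(a_k)\cdot\xi^k\in\CH^r(X\times Y),\qquad
\beta=g^t\in\CH^N(Y\times X).
$$
By the projection formula, composition with $\beta$ commutes with
multiplication by classes coming from the first factor. So (\ref{powers}) yields
$$
\beta\circ\alpha=\sum_{k=0}^r\pr_1^*(a_k)\cdot\eta^k=\Delta_X,
$$
and $\M(X)$ is a direct summand of $\M(Y)$. \qed

\begin{rem}
Over $F_s$ the class $\alpha$ becomes $\sum_m\eps^mH^{r-m}\times\omega^m$, which
is the cycle called $f$ in \cite[\S5]{Za06}. Extending a cycle from the generic
fiber is a standard device; it is used for the same purpose, modulo $p$, in the
proof of \cite[Theorem~3.4]{Zh12}. The passage from the $u_i$ to the $v_i$
imitates the definition of Chern classes by Segre classes in
\cite[\S3.2]{Fu98}.
\end{rem}

\section{A cycle of degree one}\label{degone}

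It remains to prove the fact about the Grassmannian used above. The base field
is arbitrary.

\begin{lem}\label{prim}
If $0<d<n$ are coprime, then there is a class $y\in\CH^{N-n+1}(\Gr_d(n))$ with
$\deg(y\,\omega^{n-1})=1$.
\end{lem}

\begin{proof}
Since the pairing in \ref{grass}(a) is perfect, it suffices to show that no prime
$p$ divides $\omega^{n-1}$ in $\CH(\Gr_d(n))$. Fix $p$ and factor
$$
1-t^n=\prod_{j=1}^n(1-\zeta_jt)\qquad\text{in }\Fp[t].
$$
We can number the $\zeta_j$ so that $e=\zeta_1+\dots+\zeta_d$ is nonzero.
Indeed, if they are not all equal, arrange that $\zeta_d\ne\zeta_{d+1}$.
Exchanging these two changes $e$, so one of the two numberings will do. If they
are all equal, then $1$ is the only $n$-th root of unity in $\Fp$, so $n$ is a
power of $p$. Then $p$ does not divide $d$, and $e=d\ne0$.

By \ref{grass}(b) there is a homomorphism of graded rings
$\varphi\colon\CH(\Gr_d(n))\to\Fp[t]/(t^n)$ with
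$$
\varphi(c(\tau))=\prod_{j\le d}(1-\zeta_jt),\qquad
\varphi(c(\kappa))=\prod_{j>d}(1-\zeta_jt),
$$
because these polynomials have degrees $d$ and $n-d$ and their product is $1$
modulo $t^n$. It kills every multiple of $p$, whereas
$\varphi(\omega^{n-1})=(et)^{n-1}\ne0$.
\end{proof}

\begin{rem}
The idea of sending the Chern roots of $\tau$ to $n$-th roots of unity is
borrowed from the quantum cohomology of Grassmannians; see \cite{ST97}, and
\cite{AACS} for coefficients of positive characteristic. No result of that
theory is needed here.
\end{rem}

\section{Arbitrary $d$ and $n$}\label{anydeg}

We finish the proof of Theorem~\ref{main} by dropping the assumption that $d$
and $n$ are coprime.

\paragraph{Proof}
The implication ($\Rightarrow$) did not use this assumption. The proof of
Lemma~\ref{prim}, and with it the implication ($\Leftarrow$), used it only to
exclude the case where $n$ is a power of a prime $p$ dividing $d$.

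In that case $\langle[B]\rangle$ is a cyclic $p$-group which is generated by
$[A]=\pm d[B]$, so it is trivial. Thus $X=\pl^r$ and $Y=\Gr_d(n)$. For
$0\le m\le r$ choose, by \ref{grass}(a), classes $x_m\in\CH^m(Y)$ and
$y_m\in\CH^{N-m}(Y)$ with $\deg(x_my_m)=1$. Then
$\alpha=\sum_mH^{r-m}\times x_m$ and $\beta=\sum_my_m\times H^m$ satisfy
$\beta\circ\alpha=\sum_mH^{r-m}\times H^m=\Delta_X$. \qed

\begin{rem}
It is stated in \cite[Remark~1.3]{Za06} that the criterion fails when $d$ and
$n$ have a common factor, on the ground that the Poincar\'e polynomial of
$\pl^{n-1}$ does not then divide that of $\Gr_d(n)$. That argument shows that
$\M(\SB_d(B))$ is not a direct sum of twists of $\M(\SB(A))$. It does not
exclude a single summand, so it does not conflict with Theorem~\ref{main}.
\end{rem}

\end{document}
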